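# Radiative instability and sharp stability thresholds for flat band solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimal compact solitons of the discrete nonlinear Schrödinger equation when their frequency can enter a dispersive band. The known stability criterion requires a defocusing nonlinearity and a flat band at the top of the spectrum. We give a sharp small-amplitude criterion that allows either sign and any position of the flat band, under two conditions on the linear spectrum. For the focusing Kagomé lattice the critical exponent is $(7\pi-12\sqrt3)/(24\sqrt3-8\pi)\approx0.073$, against $1.273$ in the defocusing case. For the Lieb lattice with cubic or higher nonlinearity we treat all amplitudes: the soliton is exponentially and orbitally unstable below a single threshold power, and spectrally stable from that power on.

**Introduction:** A lattice with a flat band has eigenstates supported on finitely many sites. If such a state has constant modulus on its support, it is also an exact soliton of the discrete nonlinear Schrödinger equation (DNLS) [1,2]. The linear states have been observed in waveguide arrays, notably on the Lieb lattice [3].

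Shi, Parker, Kevrekidis and Weinstein [4] analyzed these *minimal compact solitons* (MCS states) for the defocusing nonlinearity $|\Psi|^{2\sigma}\Psi$ and a flat band at the top of the spectrum. They found an exponent $\sigma^{\rm cr}$ below which small MCS states are stable and above which they are unstable. Their variational argument needs the soliton frequency to lie above the whole linear spectrum. They left open the focusing case, and asked whether radiation destabilizes the MCS states of interior flat bands such as that of the Lieb lattice. The work we know of on these cases is numerical or formal [2,5,6]. In particular, Ref. [6] observes oscillatory instabilities on the focusing pyrochlore lattice.

*We answer the focusing question at small amplitude, and the Lieb question at every amplitude for $\sigma\ge1$.* Theorem 1 replaces $\sigma^{\rm cr}$ by an exponent $\sigma^\star\le\sigma^{\rm cr}$, which also depends on how the density of states vanishes at the flat band. Theorem 2 shows that on the Lieb lattice stability occurs at high power, and that no exponent stabilizes small solitons.

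We use the symmetry reduction of [4], applied to the full non-self-adjoint linearization. Theorem 1 rests on a Fermi golden rule, as in [7], here with two channels of opposite sign. Theorem 2 uses a winding argument in the manner of Penrose [8]. Its mechanism, a band-edge mode resonating with the reflected continuum, is familiar from gap solitons [9].

**Lattices and flat bands:** Let $H$ be a bounded, real, self-adjoint, periodic operator on $l^2(\mathbb L)$, with a flat band of any multiplicity at energy $0$. As in [4], let $\mathfrak S$ be a lattice symmetry of even order $s$ that commutes with $H$. On an orbit of $s$ distinct sites define

$$e_n=s^{-1/2}\sum_{j=0}^{s-1}e^{2\pi i nj/s}\delta_{\mathfrak S^jx_0},\qquad n=0,\dots,s-1 .$$

We assume that $He_{s/2}=0$ and that $He_n\neq0$ for the other $n$. Let $\chi$ be the indicator of the orbit, and set

$$G_n(z)=\langle e_n,(z-H)^{-1}e_n\rangle=\int\frac{d\mu_n(E)}{z-E},\qquad p_n=\mu_n(\{0\}),\qquad q_n=1-p_n .$$

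**Discrete nonlinear Schrödinger equation:** We consider

$$i\partial_t\Psi=H\Psi+|\Psi|^{2\sigma}\Psi,\qquad\sigma>0. \tag{1}$$

The MCS state of amplitude $a$ is $e^{-igt}\psi$, where $\psi=a\sqrt s\,e_{s/2}$ and $g=a^{2\sigma}$. Its power is $sa^2$.

If $-\Delta_{\mathbb L}$ has a flat band at its maximum $E_F$, the defocusing problem of [4] is $H=-\Delta_{\mathbb L}-E_F\le0$. After complex conjugation, the focusing problem is $H=E_F+\Delta_{\mathbb L}\ge0$.

For Theorem 1 we assume the following for each $n\ne s/2$.

- **(H1)** We have $p_n>0$, and near $0$ we have $d\mu_n=p_n\delta_0+\rho_n\,dE$ with $E\rho_n(E)$ Hölder continuous. For small $E>0$, either $\rho_n\equiv0$, or $\rho_n\sim\kappa_nE^{\alpha_n}$ with $\kappa_n>0$ (the *touching* case).
- **(H2)** For every $E>0$, either one of $\pm E$ lies outside $\operatorname{supp}\mu_n$, or $G_n$ is bounded near both.

Condition (H2) is automatic when $H\ge0$ or $H\le0$. In the touching case with $(1+\alpha_n/2)q_n>1$, let $\tau_n\in(0,1)$ be the unique root of

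$$\Phi_n(\tau)=(1+\alpha_n/2)\operatorname{artanh}(q_n\tau)-\operatorname{artanh}\tau .$$

Otherwise put $\tau_n=0$. With minima over $n\neq s/2$, define

$$\sigma_n=\frac{q_n}{2p_n},\qquad \sigma^{\rm cr}=\min\sigma_n,\qquad\sigma^\star=\min\,\sigma_n(1-\tau_n^2). \tag{2}$$

**Theorem 1.** *Assume (H1) and (H2).*

1. *If $\sigma<\sigma^\star$, all sufficiently small MCS states are spectrally stable.*
2. *If $\sigma_n(1-\tau_n^2)<\sigma<\sigma_n$ for some $n$, they are unstable. There is an oscillatory mode with growth rate asymptotic to a positive multiple of $g^{2+\alpha_n}$.*
3. *If $\sigma>\sigma^{\rm cr}$, they are unstable, with growth rate of order $g$. This part needs neither (H1) nor (H2).*

Parts 2 and 3 cover every $\sigma>\sigma^\star$ except possibly $\sigma^{\rm cr}$. For $H\le0$ all $\tau_n$ vanish, and $\sigma^\star$ is the exponent of [4].

The sites of the Lieb lattice are the vertices and edge midpoints of $\mathbb Z^2$. We take the standard model with identical sites, so $H$ is the adjacency operator. Its spectrum is $[-W,W]$ with $W=2\sqrt2$, and $\psi$ alternates on the four edges of a square. Changing the sign of $\Psi$ on the vertices turns $H$ into $-H$, so (1) covers both signs of the nonlinearity.

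**Theorem 2.** *On the Lieb lattice there is a threshold $g_\star(\sigma)>W$, given after (7), with the following properties.*

1. *For $g\ge g_\star$, the MCS state is spectrally stable.*
2. *If $\sigma\ge1$, it is unstable for every $0<g<g_\star$.*
3. *If $\sigma<1$, it is unstable for $0<g\le\sqrt2$ and for $2\le g<g_\star$.*

**Stability and instability:** Linearizing (1) about the MCS state gives an eigenvalue problem $\mathcal L(u,v)=\omega(u,v)$, namely

$$(g+\omega-H)u=g\chi[(1+\sigma)u+\sigma v],\qquad (g-\omega-H)v=g\chi[\sigma u+(1+\sigma)v].$$

*Spectrally stable* means that $\mathcal L$ has real spectrum. *Unstable* means that it has a non-real eigenvalue. The latter implies nonlinear orbital instability in $l^2$; see the End Matter.

Since $\mathcal L$ is a finite-rank perturbation of a self-adjoint operator, its non-real spectrum consists of eigenvalues. Invert $g\pm\omega-H$ and project on $e_n$. Different $n$ decouple by symmetry. With $G_\pm=G_n(g\pm\omega)$, the determinant in sector $n$ is

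$$1-(1+\sigma)g(G_++G_-)+(1+2\sigma)g^2G_+G_- .$$

For $n=s/2$ this is $\omega^2/(\omega^2-g^2)$, which has no non-real zero. Put

$$r=\frac{\sigma}{1+\sigma},\qquad \ell=(1+r)g,\qquad b(z)=1-\ell G_n(z),\qquad b_\pm=b(g\pm\omega).$$

Multiplying the determinant by $1-r^2$ gives

$$F_n(\omega)=b_+b_--r^2. \tag{3}$$

Thus *the state is unstable exactly when some $F_n$, $n\neq s/2$, vanishes in $\operatorname{Im}\omega>0$.* The zeros are symmetric about the imaginary axis. In this half-plane

$$\operatorname{Im}b_+>0>\operatorname{Im}b_-,\qquad |\operatorname{Im}G_\pm|\ge|G_\pm|^2\operatorname{Im}\omega,$$

the last by Cauchy–Schwarz. Values at real $\omega$ are limits from above. We drop the index $n$ when it is fixed.

**Analysis at small amplitude:** We prove Theorem 1. By (H1) and the Plemelj–Privalov theorem, $zG(z)=1+\int E\,d\mu/(z-E)$ is continuous up to the real axis near $0$. Its value at $0$ is $p$. Hence, as $g\to0$,

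$$(1-w^2)F(gw)\to(1-r^2)(w_0^2-w^2),\qquad w_0^2=q^2(1-\sigma/\sigma_n), \tag{4}$$

uniformly for bounded $w$ with $\operatorname{Im}w\ge0$. On compact subsets of $\operatorname{Im}w>0$, (4) follows from dominated convergence alone. If $\sigma>\sigma_n$, then $w_0$ is imaginary, and Hurwitz's theorem gives part 3.

Now let $\sigma<\sigma_n$, so that $0<w_0<q$. At $w_0$ the limiting values of $b_\pm$ satisfy $b_+b_-=r^2$ and $b_\pm+r=(1+r)(q\pm w_0)/(1\pm w_0)$. Therefore

$$b_\pm=r\Lambda^{\pm1},\qquad\Lambda=\frac{(q+w_0)(1-w_0)}{(q-w_0)(1+w_0)}>1 .$$

As $g\to0$ and $\zeta\to\zeta_0>0$ with $\operatorname{Im}\zeta\ge0$,

$$-g\operatorname{Im}G(g\zeta)=\big(p\zeta_0^{-2}+o(1)\big)\operatorname{Im}\zeta+\pi\kappa g^{1+\alpha}\big(\zeta_0^\alpha+o(1)\big).$$

Indeed, the atom gives $p\operatorname{Im}\zeta/|\zeta|^2$. The range $|E/g-\zeta_0|<\zeta_0/2$ is a Poisson integral and gives the last term, which is absent in the non-touching case. The rest is $o(1)\operatorname{Im}\zeta$ by dominated convergence.

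Apply this at $\zeta=1+w$ and $\zeta=1-\bar w$. As $(g,w)\to(0,w_0)$,

$$\frac{\operatorname{Im}F(gw)}{r(1+r)}=-(A+o(1))\operatorname{Im}w+\pi\kappa g^{1+\alpha}(\Gamma+o(1)), \tag{5}$$

where

$$A=\frac{p\Lambda}{(1-w_0)^2}-\frac{p}{\Lambda(1+w_0)^2}>0,\qquad\Gamma=\frac{(1+w_0)^\alpha}{\Lambda}-\Lambda(1-w_0)^\alpha .$$

The two terms of $\Gamma$ describe gain by radiation at frequency $g(1+w_0)$ and loss at frequency $g(1-w_0)$.

Taking logarithms shows that $\Gamma$ has the sign of $\Phi_n(\tau)$ at $\tau=w_0/q=\sqrt{1-\sigma/\sigma_n}$. The function $(1-\tau^2)\Phi_n'$ decreases strictly from $(1+\alpha/2)q-1$, while $\Phi_n(0)=0$ and $\Phi_n(1^-)=-\infty$. So $\Phi_n>0$ on $(0,\tau_n)$ and $\Phi_n<0$ on $(\tau_n,1)$.

In part 2 we therefore have $\Gamma>0$. Fix a small rectangle $|\operatorname{Re}w-w_0|\le\epsilon$, $0\le\operatorname{Im}w\le\epsilon$. For small $g$, (4) shows that $\operatorname{Re}F$ has opposite signs on its vertical sides. By (5), $\operatorname{Im}F$ is positive on the bottom and negative on the top. The Poincaré–Miranda theorem gives an interior zero. It tends to $w_0$ by (4), and (5) gives $\operatorname{Im}\omega\sim\pi\kappa\Gamma g^{2+\alpha}/A$.

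For part 1, suppose there are zeros $\omega$ with $\operatorname{Im}\omega>0$ and $\operatorname{Re}\omega\ge0$ along a sequence $g\to0$. They are bounded, so we may assume $\omega\to E$. If $\omega/g$ stays bounded, it tends to $w_0$, and (5) gives the contradiction $\operatorname{Im}F<0$.

We may thus assume $|\omega|/g\to\infty$. If $E=0$, or $E$ is non-real, or $G$ is bounded near both $\pm E$, then $b_\pm\to1$, contradicting $F=0$. By (H2), the remaining case has one of $\pm E$, say $-E$, outside $\operatorname{supp}\mu$. Then $b_-\to1$ and $b_+\to r^2$, so $|G_+|\to\infty$. But $\operatorname{Im}F=0$ gives

$$|G_+|^2\operatorname{Im}\omega\le|\operatorname{Im}G_+|\le|\operatorname{Im}G_-|\le C\operatorname{Im}\omega,$$

which is again a contradiction. ∎

**Analysis of the Lieb lattice as $g$ varies:** Here $G_3=G_1$, so only $n=0,1$ matter. Both measures are even and have positive density on $0<|E|<W$. The explicit formulas in the End Matter show that $G_0$ and $G_1$ are continuous up to the real axis, with these exceptions: both behave like $p_n/z$ at $0$, $G_0$ diverges logarithmically at $\pm W$, and $G_1$ does so at $\pm2$. In particular (H2) fails.

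The function $\Sigma_n(z)=z-1/G_n(z)$ has the form $\int d\tilde\mu_n(E)/(z-E)$. Here $\tilde\mu_n$ is an even positive measure on $[-W,W]$ of mass $\|He_n\|^2$, which is $4$ for $n=0$ and $2$ for $n=1$. On $(W,\infty)$, $\Sigma_n$ is therefore decreasing, and

$$\frac{\|He_n\|^2}{x}\le\Sigma_n(x)\le\frac{\|He_n\|^2\,x}{x^2-8}.$$

There we also have $G_1<G_0$ and $\Sigma_1<\Sigma_0$, because $(x-H)^{-1}$ has positive entries. With $\Sigma_\pm=\Sigma_n(g\pm\omega)$, (3) becomes

$$F=(1-r^2)G_+G_-\big[\sigma g(\Sigma_++\Sigma_-)-(\omega-\Sigma_+)(\omega+\Sigma_-)\big]. \tag{6}$$

*The threshold.* For $g\ge W$ define

$$S_n(g)=\max_{0\le\omega\le g-W}\frac{\max(\omega-\Sigma_+,0)\,(\omega+\Sigma_-)}{g(\Sigma_++\Sigma_-)} . \tag{7}$$

Fix $y=g-\omega$ and increase $g$. Then $\omega-\Sigma_+$ increases strictly, $(\omega+\Sigma_-)/g=1-1/(gG(y))$ does not decrease, and $\Sigma_++\Sigma_-$ decreases. So the continuous function $S_n$ increases strictly where it is positive, from $S_n(W)=0$ to $\infty$.

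We define $g_\star$ by $S_0(g_\star)=\sigma$. Where the quotient in (7) is positive, its reciprocal is $g/(\omega-\Sigma_+)-g/(\omega+\Sigma_-)$. This increases with both $\Sigma_\pm$, so $S_1\ge S_0$.

*Stability above the threshold.* Let $g>g_\star$ and $n\in\{0,1\}$. The bracket in (6) is positive at $\omega=0$ and negative somewhere in $[0,g-W]$. It therefore vanishes at some $\omega_1\in(0,g-W)$, where necessarily $\omega_1>\Sigma_+$.

Let $\nu$ be the spectral measure of $H-g+g\chi$ for $e_n$. The rank-one formula gives $\int d\nu(x)/(x-\omega)=1/(\Sigma_+-\omega)$. So $\nu$ is carried by $(-\infty,W-g]$ and one point of $(0,\omega_1)$. By (6), the non-real zeros of $F$ are those of

$$1+2\sigma g\int\frac{x\,d\nu}{x^2-\omega^2}=2\sigma g(\omega^2-\omega_1^2)\int\frac{x}{x^2-\omega_1^2}\,\frac{d\nu}{x^2-\omega^2}.$$

The weight $x/(x^2-\omega_1^2)$ is negative on $\operatorname{supp}\nu$. Hence the last integral cannot vanish for $\omega^2\notin[0,\infty)$. Instability is an open condition in $g$ by Hurwitz's theorem, so $g=g_\star$ is stable too. This proves part 1.

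*The winding argument.* Let $g<g_\star$, and suppose $F=F_0$ has no zero in $\operatorname{Im}\omega>0$. It is real on the imaginary axis and tends to $1-r^2>0$ at infinity. It therefore has a continuous argument $\Theta$ that vanishes on this axis and at infinity.

Where $F\notin(-\infty,0]$, the integer $N=(\Theta-\operatorname{Arg}F)/2\pi$ is locally constant, up to the real axis. It is also constant near real points at which $|F|\to\infty$, since $b_+b_-$ is never negative in the upper half-plane. We follow $N$ along the positive real axis and show that it ends up positive. This contradicts $\Theta(\infty)=0$.

The function $b$ has a unique, simple zero $x_*>W$. Since $\ell G(W+2g)<\ell/(2g)<1$, we have $\omega_*:=x_*-g<W+g$. Assume $\omega_*\ne g$; the End Matter treats equality. We claim that

$$\omega_*>|W-g|,\qquad N\ge0\ \text{ just to the right of }|W-g|. \tag{8}$$

Granting (8), consider $|W-g|<\omega<W+g$ with $\omega\neq g$. There $b_+$ is real and $\operatorname{Im}b_-<0$. So $F$ meets $(-\infty,0]$ only at $\omega_*$, where it passes through $-r^2$ from above to below. At this passage $N$ increases by one.

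For $\omega>W+g$ we have $G_+G_-<0$, $\Sigma_++\Sigma_-<0$ and $\omega-\Sigma_+>\omega+\Sigma_->0$. Then (6) gives $F>0$. Hence $N\ge1$ at infinity, as required.

It remains to prove (8). Suppose first that $W\le g<g_\star$. Then $\sigma>S_0(g)$, so $F>0$ on $[0,g-W)$. We have $\omega_*>0$ because $gG(g)>1$, and $F\to-r^2$ at $\omega_*$. Thus (8) holds with $N=0$.

Now let $g<W$, so that $\omega_*>W-g$. Put $\theta(x)=\arg b(x+i0)\in(0,\pi)$ and $T(\omega)=|b_+b_-|$. Call $\omega\in(0,W-g)\setminus\{g\}$ a *crossing* if $\theta(g+\omega)=\theta(g-\omega)$. In this range $F$ is real only at crossings, where it equals $T-r^2$. The End Matter proves the following.

**Lemma.**

(a) *There is no crossing with $\omega>g$.*

(b) *For $\min(2,3\ell/8)\le x<W$ with $x\ne2$, we have $\theta'(x)>0$.*

(c) *If $g\ge2$, there is no crossing.*

(d) *Let $\sigma\ge1$, and let $\omega_c$ be a crossing with $T\ge r^2$. Then $F$ is analytic at $\omega_c$, and $T'>0$ on $[\omega_c,\min(g,W-g))$.*

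Note that $g>\ell/2$. If $F(0)=0$, then $g\neq2$ because $|b(2)|>1$, and $F'(0)=2i|b(g)|^2\theta'(g)$. By (b), $F$ would then be negative on the imaginary axis near $0$. So $F(0)>0$, and $N$ starts at $0$. For $g\ge2$, part (c) now gives (8) for every $\sigma$.

Let $\sigma\ge1$. By (b), $\operatorname{Im}F>0$ for small $\omega>0$. Let $\omega_c$ be the first crossing with $T\ge r^2$, or $\min(g,W-g)$ if there is none. On $(0,\omega_c)$ the function $F$ avoids $[0,\infty)$, so $0<\Theta<2\pi$ and $N\ge0$.

If $F(\omega_c)=0$, then $\operatorname{Re}F'(\omega_c)=T'>0$. In that case $\Theta$ arrives in $(\pi/2,3\pi/2)$ and drops by $\pi$ on a small semicircle over the zero, leaving $N=0$. After $\omega_c$, parts (a) and (d) keep $F$ off $(-\infty,0]$ up to $W-g$.

This proves (8) and part 2. The range $\sigma<1$, $g\le\sqrt2$ of part 3 is treated in the End Matter. ∎

**Application to the Kagomé, checkerboard and pyrochlore lattices:** These are the line graphs of the honeycomb, square and three-dimensional diamond lattices $X$. In the focusing case $H=B^*B$, where $B$ is the unsigned incidence matrix of $X$. A sign change on one sublattice turns $BB^*$ into $-\Delta_X$.

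Write $n=s/2\pm m$. Then $E\,d\mu_n$ is the spectral measure of $-\Delta_X$ for the charges $2s^{-1/2}\sin(\pi m/s)e^{\pm2\pi ijm/s}$ on the vertices $v_j$ of the supporting cycle. So $q_n$ is the electrostatic energy of these charges:

$$q_n=-2\sin^2(\pi m/s)\sum_{j=1}^{s-1}R_j\cos(2\pi jm/s). \tag{9}$$

Here $R_j$ is the effective resistance between $v_0$ and $v_j$. The known values [10] are $(R_1,R_2)=(1/2,2/\pi)$ for the square lattice, and $(R_1,R_2,R_3)=(2/3,1,2\sqrt3/\pi)$ for the honeycomb.

In these two cases, only the lowest band $E\asymp|\mathbf k|^2$ of $-\Delta_X$ contributes near $0$. The overlap of its Bloch wave with the charges vanishes at $\mathbf k=0$ to order exactly $m$. For the square lattice this is the multipole expansion of $e^{i\mathbf k\cdot v_j}$.

For the honeycomb, center the hexagon at $0$ and write $\sum_{j\text{ even}}e^{i\mathbf k\cdot v_j}=|f|e^{i\vartheta}$. The phase $\vartheta$ vanishes to order exactly three, and the Bloch wave is $e^{i\mathbf k\cdot v_j+i(-1)^j\vartheta/2}$. This phase leaves the orders for $m=1,2$ unchanged. For $m=3$ the overlap is proportional to $|f|\sin(3\vartheta/2)$.

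Hence $E\rho_n$ is $E^m$ times a smooth positive function, and (H1) holds with $\alpha_n=m-1$. Formula (2) gives the following.

| Lattice | $m$ | $q_n$ | $\sigma_n(1-\tau_n^2)$ |
|---|---|---|---|
| Checkerboard | 1 | $2/\pi$ | $1/(\pi-2)\approx0.876$ |
| Checkerboard | 2 | $2-4/\pi$ | $\approx0.80$ |
| Kagomé | 1 | $1/6+\sqrt3/\pi$ | $(\pi+6\sqrt3)/(10\pi-12\sqrt3)\approx1.273$ |
| Kagomé | 2 | $5/2-3\sqrt3/\pi$ | $\approx0.47$ |
| Kagomé | 3 | $4\sqrt3/\pi-4/3$ | $p_n/(2q_n)\approx0.073$ |

The last row uses the fact that, for $\alpha=2$, the equation $\Phi_n=0$ reduces to $1+q^2\tau^2=2q$. The focusing exponents are therefore

$$\sigma^\star_{\mathbb K}=\frac{7\pi-12\sqrt3}{24\sqrt3-8\pi},\qquad\sigma^\star_{\mathbb Ch}\approx0.80 .$$

In particular, the small cubic Kagomé hexagon is unstable for the focusing sign, with growth rate of order $a^6$. The rows with $m=1$ give $\sigma^{\rm cr}$ in closed form, and correct the values $0.829$ and $1.268$ reported in [4].

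For the pyrochlore hexagon, $R_1=1/2$, and (9) shows that the five $q_n$ sum to $6R_1=3$. One of them is at most $3/5$, so $\sigma^{\rm cr}\le3/4$. Small cubic MCS states are thus unstable for both signs, as observed in [6].

**Summary and discussion:** At small amplitude, a band touching lowers the critical exponent of sector $n$ exactly when $p_n<\alpha_n/(2+\alpha_n)$. A soliton whose frequency lies inside a dispersive band can therefore still be spectrally stable. On the Lieb lattice a second mechanism, coming from the band edge, acts for every $\sigma$. This shows that (H2) cannot be dropped from Theorem 1.

Our instability statements are nonlinear, while our stability statements are spectral. The energy is indefinite in the new regimes, and we do not claim Lyapunov stability there. Also left open are intermediate amplitudes in the focusing problem, and the range $\sigma<1$, $\sqrt2<g<2$ on the Lieb lattice.

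## End Matter

**From linear to orbital instability.** The argument is standard [11]. In the rotating frame a perturbation obeys $\phi_t=\mathcal A\phi+O(\|\phi\|^{1+\epsilon})$, with $\epsilon=\min(1,2\sigma)$. The operator $\mathcal A$ is bounded, and its complexification is $-i\mathcal L$.

Non-real eigenvalues of $\mathcal L$ accumulate only on the real axis. So the largest growth rate $\gamma>0$ is attained, and $\|e^{t\mathcal A}\|\le Ce^{(1+\epsilon/2)\gamma t}$. Take a linear solution $\phi_0(t)$ with $\|\phi_0\|\asymp e^{\gamma t}$, lying in the associated real invariant subspace $V$ of dimension at most two.

Duhamel's formula and a continuity argument show that the solution with data $\delta\phi_0(0)$ is $\delta\phi_0(t)+O((\delta e^{\gamma t})^{1+\epsilon})$, while $\delta e^{\gamma t}$ stays below a small constant. The tangent $i\psi$ to the orbit lies in $\ker\mathcal A$, hence not in $V$. The distance to the orbit therefore reaches a size independent of $\delta$.

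**Green's functions of the Lieb lattice.** With $B$ the incidence matrix of $\mathbb Z^2$,

$$zG_n(z)=1+\langle Be_n,(z^2-BB^*)^{-1}Be_n\rangle .$$

Let $\gamma_{ij}$ be the entry of this resolvent at displacement $(i,j)$. Then

$$zG_0=1+4\gamma_{00}+8\gamma_{10}+4\gamma_{11},\qquad zG_1=1+2\gamma_{00}-2\gamma_{11}.$$

For $u=z^2/4-1>1$, the classical values [12] are

$$\gamma_{00}=\frac{\mathsf K}{2\pi u},\qquad\gamma_{10}=u\gamma_{00}-\frac14,\qquad\gamma_{11}=\frac{u(\mathsf K-\mathsf E)}{\pi}-\gamma_{00},$$

where $\mathsf K,\mathsf E$ are the complete elliptic integrals of modulus $1/u$.

We continue these to $0<x<W$ by the reciprocal-modulus formulas [13]. From now on $\mathsf K,\mathsf E$ have modulus $|u|$, and $\mathsf K',\mathsf E'$ have modulus $\sqrt{1-u^2}$. Writing $xG_0(x+i0)=P-iJ$, we get

$$P=\tfrac4\pi\operatorname{sgn}(u)\,[(1+u)\mathsf K-\mathsf E]-1,\qquad J=\tfrac4\pi(\mathsf E'+u\mathsf K'),$$

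$$x\operatorname{Re}G_1(x+i0)=1+\tfrac2\pi\operatorname{sgn}(u)\,\mathsf E. \tag{10}$$

Below, $p=p_0=4/\pi-1$ and $v=1+u=x^2/4$. Differentiation gives

$$\frac{dP}{d(v^2)}=\frac{2\operatorname{sgn}(u)\,\mathsf E}{\pi(1-u^2)}=\frac{2\operatorname{sgn}u}\pi\int_0^{\pi/2}\frac{dt}{(1-u^2\sin^2t)^{3/2}},$$

$$\frac{dJ}{d(v^2)}=\frac{2(\mathsf K'-\mathsf E')}{\pi(1-u^2)}=\frac2\pi\int_0^{\pi/2}\frac{\sin^2t\,dt}{\sqrt{\cos^2t+u^2\sin^2t}} .$$

We use the following consequences.

*On $0<x\le2$.* Both functions are convex in $v^2$. The function $P$ decreases from $p$ to $-1$, and $J$ increases from $0$ to $4/\pi$. Moreover $J/x^4$ increases, $P+v^2$ decreases to $0$, and

$$dP/dv\le-2/\pi,\qquad dJ/dv\le v/(1-v). \tag{11}$$

*On $2\le x<W$.* Both functions increase, $J\le4$, and $P\ge v^2-2$. Convexity of $P$ in $v^2$ gives $xP'>P$, so $P/x$ increases. Legendre's relation gives

$$J\,\frac{dP}{du}-(P+1)\frac{dJ}{du}=\frac{8(1+u)}{\pi(1-u)}>0,$$

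so $P/J$ increases as well.

On the same interval, Gauss's arithmetic–geometric mean series [13] gives $\mathsf E'/\mathsf K'\le v^2/4$. Hence $d\log J/dv\ge(v+2)/(v^2+4v-4)$. So $J/h$ is nondecreasing, where $h=\sqrt{v^2+4v-4}\le x$. Also $h'(x)\ge2$, because $v(v+2)^2-4h^2=(v-2)^2(v+4)$. Using subscripts for arguments,

$$J_x/J_y\ge1+2(x-y)/h(y)\qquad(2\le y<x). \tag{12}$$

In particular, $I=J/x$ has positive derivative on $(0,W)\setminus\{2\}$, and $I\le\sqrt2$.

**Proof of the Lemma.** For $x>0$ we have $\cot\theta(\pm x)=(x/\ell\mp P)/J$ and $\operatorname{Im}b(\pm x+i0)=\ell I$.

*Part (a).* Put $x=\omega+g$, $y=\omega-g$ and $t=x/y-1$. We show that $\cot\theta(-y)>\cot\theta(x)$. Since $\ell<2g=ty$ and $I_y<I_x$, it suffices to prove

$$(J_x/J_y)(1+tP_y)\ge1+t-tP_x. \tag{13}$$

Suppose $y\le2$. Put $\lambda=\min(x,2)/y$ and $\beta=\max(x/2-1,0)$, so that $1+t=\lambda(1+\beta)$ and $t<\lambda^4$. Then

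$$J_x/J_y\ge\lambda^4(1+4\beta),\qquad P_y\ge-\lambda^{-4},\qquad P_x\ge4\beta-1 .$$

So (13) follows from $\lambda^4(1+4\beta)\ge1+3t$. This holds because the left side is at least $(4\lambda-3)(1+4\beta)\ge1+4t$.

Suppose $y>2$, and put $v=y^2/4$ and $c=2-v^2<1$. Then $P_y\ge-c$ and $P_x\ge4t-c$. If $c\le0$, (13) follows from $I_x>I_y$.

If $c>0$, (12) gives $J_x/J_y\ge1+Dt$ with $D=4(v+4-4/v)^{-1/2}\le4$. Since $tc<1$ and $Dc\le4$, (13) follows from $D\ge1+2c$. The bounds $v+4-4/v\le1+5(v-1)$ and $v-1\le(1-c)/2$ give $D\ge16/(9-5c)>1+2c$.

*Part (b).* For $x>2$, $x/J$ decreases and $P/J$ increases, so $\theta'>0$. For $x<2$, put $\xi=x/\ell\ge3/8>P$. Convexity gives $xJ'/J\ge4$ and $xP'\ge4(P-p)$. Hence

$$-xJ(\cot\theta)'=(xJ'/J)(\xi-P)-\xi+xP'\ge3\xi-4p>0 .$$

*Part (c).* At a crossing put $x=g+\omega$, $y=g-\omega>0$, $\xi=x/\ell$ and $\eta=y/\ell$. Then $\xi+\eta=2/(1+r)>1$. By (b), $y<2$ and $\eta<3/8$. So $\xi>5/8$ and $\ell<4.53$.

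Let $\hat x=\min(x,2)$, $\hat\xi=\hat x/\ell>0.44$ and $\lambda=\hat x/y$. By (b), $\cot\theta(y)\le\cot\theta(\hat x)$. Convexity of $J$, and then of $P$, gives

$$\eta\le P_y+\lambda^{-4}(\hat\xi-P_{\hat x})\le p+\lambda^{-4}(\hat\xi-p). \tag{14}$$

Thus $\varphi(\eta)\le\varphi(\hat\xi)$, where $\varphi(t)=(t-p)/t^4$. This function increases up to $4p/3$ and then decreases, and

$$\varphi(0.3)>3.3,\quad\varphi(0.33)>4.7,\quad\varphi(3/8)>5,\quad\varphi(0.44)<4.5,\quad\varphi(5/8)<2.4 .$$

So $\eta<0.3$ if $x\le2$. If $x>2$, then $\eta<0.33$ and $y<1.5$.

In the latter case, the first inequality in (14) and $\ell<W+y$ give

$$\frac{y-y^4/8}{W+y}\le P_y+\frac{y^4}{16}.$$

On $[0.8,1.5]$ the left side is quasi-concave, and it exceeds $0.2$ at both ends. The right side decreases, and by (11) it is at most $p-0.32/\pi+0.0256<0.2$ at $y=0.8$. Therefore

$$x>2\ \Longrightarrow\ y<0.8. \tag{15}$$

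For $g\ge2$ we have $x>2$ and $y>4-W>0.8$. This proves (c).

*Part (d).* Now $r\ge1/2$, so $\xi\le4/3$.

Suppose $x\le2$, so that $\eta<0.3$ and $\xi>0.7$. Then

$$T=|b(x)|^2\frac{I_y}{I_x}\le\frac{\eta^3}{\xi^5}\Big((\xi+1)^2+\frac{16}{\pi^2}\Big)<\frac{0.18}{\xi^4}.$$

On the other hand, $r\xi^2\ge0.49$. This is clear for $\xi\ge1$. For $\xi<1$ it follows from $r\ge(1.7-\xi)/(\xi+0.3)$, since $\xi(1.7-\xi)\ge0.7$ and $\xi/(\xi+0.3)\ge0.7$. Hence $T<r^2$.

Suppose $x>2$ and $\cot\theta\ge-1/3$. By (11) and (15),

$$I_y\le\frac{-0.16-\ln0.84}{0.8}<0.018,\qquad g<\frac{x+0.8}{2}.$$

Let $Z=g^2(1+\cot^2\theta)I_x$. If $\cot\theta\le0$, then $Z<1.82^2\cdot\frac{10}9\sqrt2<6$. If $\cot\theta>0$, use $\cot\theta\le(\xi+1)/J_x$ and $g\xi\le2x/3$ to get

$$Z\le\frac{(7x/6+0.4)^2}{xJ_x}+\frac{(x+0.8)^2J_x}{4x}\le\frac{4.85}{J_x}+1.17J_x<6,$$

since $4/\pi\le J_x\le4$. In both cases $T=(1+r)^2ZI_y<(1+r)^2/9\le r^2$.

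A crossing with $T\ge r^2$ therefore has $x>2$, $y<0.8$ and $\cot\theta<-1/3$. In particular $F$ is analytic there. Write

$$|b|^2/\ell^2=(U-1/\ell)^2+I^2,\qquad U=P/x .$$

At both $x$ and $y$ we have $U-1/\ell>I/3$. As $x$ increases, $U$ and $I$ increase, and so does $|b(x)|$.

At $y$, (11) gives $U'\le-1/\pi$ and $0<I'<v/(2-2v)<1/(3\pi)$. As $y$ decreases, the inequality $U-1/\ell>I/3$ therefore persists, and $(U-1/\ell)U'+II'<0$. So $|b(y)|$ increases too, and $T'>0$. ∎

**The range $\sigma<1$, $g\le\sqrt2$.** On the line $\omega=g+it$, $t>0$, evenness of $\mu_0$ gives $b_-=1-i\ell M$ with $M\ge p/t$. If $b_+b_-$ is real there, then $\beta=\operatorname{Re}b_+>0$, and

$$b_+b_-=\beta+\ell^2M|\operatorname{Im}G_+|\ge\beta+p\,|1-b_+|^2\ge\beta+p(1-\beta)^2\ge p>\tfrac14>r^2 .$$

So $N=0$ along this line, from infinity down to $\omega=g\le W-g$. Part (a) of the Lemma carries $N=0$ on to $W-g$, which proves (8). Here $\omega_*>g$ automatically.

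**The case $\omega_*=g$.** Now $\ell G_0(2g)=1$, that is, $\Sigma_0(2g)=g/(1+\sigma)$. The bounds on $\Sigma_0$ give

$$g^2/2-2\le\sigma\le g^2/2-1 .$$

So $g\ge2$ in every case claimed in Theorem 2. We run the winding argument for $F_1$ instead.

By (10), $G_1(W)=(1+2/\pi)/W>1/2$. Also $G_1(2g)<G_0(2g)$. Hence $b=1-\ell G_1$ has its zero in $(W,2g)$, and the new $\omega_*$ differs from $g$. A logarithmic singularity of $b_-$ at $\omega_*$ is harmless, because $b_+b_-$ still tends to $0$. It remains to check (8).

Suppose $g\ge W$. In (7) we have $\Sigma_++\Sigma_-\ge4/g$ and $\omega+\Sigma_-\le g$. So $S_1(g)\le g^2/4-1<\sigma$, and (8) follows as before.

Suppose $2\le g<W$ and $0<\omega\le W-g$. By (10), $\operatorname{Re}G_1>1/2$ on $(2,W]$, so $\operatorname{Re}b_+<-r$. If $y=g-\omega>2$, the same holds for $b_-$, and $T>r^2$.

If $y<2$, then $y\ge4-W$, so $|u|<0.66$ and $\frac2\pi\mathsf E\ge\sqrt{1-u^2}>\frac34$. Thus

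$$y\operatorname{Re}G_1(y+i0)<\tfrac14<1-\frac{W}{2g}<\frac y\ell .$$

This gives $\operatorname{Re}b_->0$, so there is no crossing. In all cases $F_1$ avoids $(-\infty,0]$, and (8) holds with $N=0$. This completes the proof of Theorem 2.
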